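\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\EM}{\mathrm{EM}}
\newcommand{\EC}{\mathrm{EC}}
\newcommand{\gap}{\mathrm{gap}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cH}{\mathcal{H}}

\title{Tight Approximation Ratios for Metric Labeling on Ultrametrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
In the Metric Labeling problem, each vertex of a weighted graph must be given a label from a metric space. A vertex pays for the label it receives, and an edge pays in proportion to the distance between the labels of its endpoints. The case of hierarchically organized labels, that is, of an ultrametric, is the core of the algorithm of Kleinberg and Tardos [FOCS 1999] for general metrics. It has constant-factor approximation algorithms, but the best constant was not known, and the only lower bound was the factor $2$ inherited from the uniform metric. We show that the best constant is $2\ee\approx5.4366$. This is the integrality gap of the earthmover relaxation on ultrametrics, it is attained by an efficient rounding scheme, and improving on it is NP-hard under the Unique Games Conjecture.

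\medskip\noindent
More generally, we find the exact threshold for every prescribed set $D$ of distances. It is twice the optimal randomized competitive ratio of online bidding over $D$. In particular, it is $2r/(r-1)$ for $r$-hierarchically separated trees with $r\ge2$, and $8/3$ for ultrametrics with distances $1$ and $2$. The optimal scheme is a mixture of exponential-clock schemes, each of which skips a different set of levels of the hierarchy. Our main technical contribution is the converse, which extracts a bidding strategy from an arbitrary rounding scheme.
\end{abstract}

\section{Introduction}

An instance of \emph{Metric Labeling} consists of a graph $G=(V,E)$ with weights $w:E\to\RR_{\ge0}$, a finite metric space $(L,d)$ of \emph{labels}, and assignment costs $c:V\times L\to\RR_{\ge0}$. We seek a labeling $f:V\to L$ that minimizes
\[
\sum_{v\in V}c(v,f(v))+\sum_{\{u,v\}\in E}w(u,v)\,d(f(u),f(v)).
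\]
Kleinberg and Tardos~\cite{KT02} introduced the problem as a model of classification with pairwise relationships. Its standard LP relaxation is the \emph{earthmover relaxation} of Chekuri, Khanna, Naor, and Zosin~\cite{CKNZ04}, recalled in Appendix~\ref{app:LP}. We write $\gap(L,d)$ for the integrality gap of this relaxation over all instances with label space $(L,d)$.

The metric $d$ is an \emph{ultrametric} if $d(x,z)\le\max\{d(x,y),d(y,z)\}$ for all $x,y,z$. Equivalently, the labels are the leaves of a rooted tree, each internal node $B$ has a value $\Delta(B)>0$ that does not increase down the tree, and $d(x,y)$ is the value of the lowest common ancestor of $x\neq y$. If the values drop by a factor of at least $r$ from parent to child, the space is an \emph{$r$-hierarchically separated tree ($r$-HST)}. Ultrametrics describe labels that form a taxonomy. They are also the spaces to which the known algorithms reduce general metrics.

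We determine how well Metric Labeling can be approximated on ultrametrics. Say that a class of finite metrics has \emph{threshold} $\tau$ if both of the following hold.
\begin{itemize}
\item On every instance whose metric is in the class, a randomized polynomial-time algorithm finds a labeling of expected cost at most $\tau$ times the LP value.
\item For every $\alpha<\tau$, some metric in the class has $\gap(L,d)>\alpha$.
\end{itemize}
By a result of Manokaran, Naor, Raghavendra, and Schwartz (Theorem~\ref{thm:MNRS} below), the second condition makes every ratio below $\tau$ NP-hard to achieve under the Unique Games Conjecture (UGC), already for one fixed label space.\footnote{OpenAI~\cite{OAI26} has announced a proof of the UGC. Given that proof, our hardness statements are plain NP-hardness results. Our algorithms and integrality gaps do not depend on it.}

\begin{theorem}\label{thm:main}
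The class of all finite ultrametrics has threshold $2\ee$.
\end{theorem}

This follows from a finer result, in which the distances are prescribed. Let $D=\{d_1<\dots<d_H\}$ be a set of positive reals, and put $d_0=0$. A \emph{$D$-ultrametric} is an ultrametric whose nonzero distances all lie in $D$.

\begin{definition}[Bidding value]\label{def:bid}
A \emph{chain} is a sequence of integers $\sigma=(0=s_0<s_1<\dots<s_m=H)$. For $t\in[H]=\{1,\dots,H\}$, let
\[
\cost_\sigma(t)=\sum_{j\,:\,s_{j-1}<t}d_{s_j}.
\]
The \emph{bidding value} $\beta(D)$ is the minimum, over all probability distributions on chains, of $\max_{t\in[H]}\E[\cost_\sigma(t)]/d_t$.
\end{definition}

In words, a player submits the bids $d_{s_1},d_{s_2},\dots$ until one of them reaches an unknown target $d_t$, and pays for all the bids submitted. This is the \emph{online bidding} problem of Chrobak, Kenyon, Noga, and Young~\cite{CKNY08}.

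\begin{theorem}\label{thm:D}
For every finite set $D$ of positive reals, the class of $D$-ultrametrics has threshold $2\beta(D)$.
\end{theorem}

\begin{theorem}\label{thm:cases}
(a) For $r\ge2$, the class of $r$-HSTs has threshold $2r/(r-1)$. (b) For $r>1$, the class of ultrametrics whose nonzero distances are integer powers of $r$ has threshold $2\gamma(r)$, where $\gamma(r)=\min_{m\in\{1,2,\dots\}}\frac{r^m}{m(r-1)}$. (c) For $R>1$, the class of $\{1,R\}$-ultrametrics has threshold $2R^2/(R^2-R+1)$.
\end{theorem}

\subsection{Previous Work}

Kleinberg and Tardos~\cite{KT02} gave a $2$-approximation algorithm for the uniform metric, and showed that the gap of their relaxation tends to $2$. By rounding one level at a time, they obtained a ratio of $2+4/(r-2)$ on $r$-HSTs with $r>2$. (They define HSTs through edge lengths, as do several of the papers below.) Together with probabilistic tree embeddings~\cite{Bar96,FRT04}, this gives a ratio of $O(\log k)$ for any metric on $k$ labels.

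Chuzhoy and Naor~\cite{CN07} proved that no constant ratio is possible for general metrics unless $\mathrm P=\mathrm{NP}$. Karloff, Khot, Mehta, and Rabani~\cite{KKMR09} showed that the gap of the earthmover relaxation can be $\Omega(\log k)$. Manokaran et al.\ proved that, under the UGC, this relaxation is optimal for each individual metric.

\begin{theorem}[\cite{MNRS08}]\label{thm:MNRS}
Assume the UGC~\cite{Kho02}. For every finite metric $(L,d)$ and every $1\le\alpha<\gap(L,d)$, it is NP-hard to approximate Metric Labeling on $(L,d)$ within a factor of $\alpha$.
\end{theorem}

Hierarchical label spaces were studied further in computer vision. Kumar and Koller~\cite{KK09} and Delong, Gorelick, Veksler, and Boykov~\cite{DGVB12} gave algorithms for them based on minimum cuts. Dokania and Kumar~\cite{DK15} extended this approach to hypergraphs, and for graphs their bound on $r$-HSTs is $2r/(r-1)$. Li and Anantharam~\cite{LA19} studied the rounding question as a problem of coupling probability distributions, and obtained a factor of $7.56$ for all ultrametrics.

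To our knowledge, no lower bound larger than $2$ was known for any ultrametric. It was therefore open whether a hierarchy of labels is harder than a flat set of labels at all. Table~\ref{tab} summarizes the situation.

\begin{table}[t]
\centering
\begin{tabular}{lccc}
Label space & Previous lower bound & Previous upper bound & Threshold\\[2pt]
\hline\noalign{\vskip3pt}
Uniform & $2$ & $2$ \cite{KT02} & $2$\\
$\{1,2\}$-ultrametrics & $2$ & & $8/3$\\
$r$-HSTs, $r\ge2$ & $2$ & $2r/(r-1)$ \cite{KK09,DK15} & $2r/(r-1)$\\
$D$-ultrametrics & $2$ & & $2\beta(D)$\\
All ultrametrics & $2$ & $7.56$ \cite{LA19} & $2\ee$
\end{tabular}
\caption{Metric Labeling on ultrametrics. A blank means that we know of no bound specific to the class. The upper bound $2\ee$ also follows from the bound $2r/(r-1)$ by randomly rounding the distances to powers of $\ee$. All matching lower bounds below the first row are new.}\label{tab}
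\end{table}

\subsection{Our Contributions and Techniques}

The proof has three steps.
\begin{enumerate}
\item We associate a rounding scheme with every chain, and show that its loss at distance $d_t$ is at most $2\,\cost_\sigma(t)/d_t$.
\item We mix these schemes according to an optimal strategy in the bidding game.
\item We show that no rounding scheme, of any form, does better than this mixture.
\end{enumerate}
The first two steps combine known ideas. The third is the main contribution.

\subsubsection{Mixtures of Hierarchical Schemes}

The natural way to round on a hierarchy is to walk down from the root, choosing a child at each node by correlated sampling. We do this with the exponential clocks of~\cite{GHYZ11,BNS18}. A small change in a distribution can divert the walk at every level below the one where the change occurs, so each level adds to the cost. We may skip a level by choosing among grandchildren directly. This saves the cost of that level, but its pairs of labels are then charged as if they were one level further apart.

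Choosing which levels to keep is thus a zero-sum game against a player who chooses a distance, and this game is online bidding. Zero-sum games have also been used to choose mixtures of rounding schemes for Multiway Cut, by Karger, Klein, Stein, Thorup, and Young~\cite{KKSTY04} and, with many schemes from each family, by Brakensiek, Huang, Potechin, and Zwick~\cite{BHPZ26}. Here the game can be analyzed exactly.

\subsubsection{From a Rounding Scheme to a Bidding Strategy}

A general rounding scheme need not proceed level by level, and need not preserve the LP marginals. To analyze one, we run it on the uniform distribution over a list $T$ of labels, delete a label $x$ from the list, and run it again. We record two distances: the distance $d_s$ from $x$ to the old output, and the distance $d_u$ from the old output to the new one. We read this event as a bid of $d_u$ placed after a failed bid of $d_s$.

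Two facts justify this reading. First, every target $t>s$ pays for the bid, and pays twice. To see this we compare the lists $T-x$ and $T-x'$, as in the lower bounds for the uniform metric~\cite{KT02,BGH20}. Second, every target $t$ is reached, in the sense that events with $s<t\le u$ occur at a total rate of nearly $1$. This can fail for a fixed list. We prove it for a random list in which the density of each ball is scaled by an independent heavy-tailed factor.

\subsection{Related Work}

Metric Labeling is solvable exactly when the labels lie on a line. For the truncated linear metric, Gupta and Tardos~\cite{GT00} gave a $4$-approximation algorithm, and Chekuri et al.~\cite{CKNZ04} improved the ratio to $2+\sqrt2$. Kuroki and Matsui~\cite{KM18} studied star metrics in connection with hub-and-spoke networks. Rounding for the uniform metric is also known as \emph{correlated sampling}; see Bavarian et al.~\cite{BGH20} for its history.

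\subsection{Organization}

Section~\ref{sec:schemes} defines and analyzes the rounding schemes. Section~\ref{sec:game} treats the bidding game. Section~\ref{sec:lower} proves the lower bound and completes the proofs of the three theorems. Section~\ref{sec:discussion} gives two consequences, and Section~\ref{sec:concl} lists some open questions.

\section{Rounding Schemes and Their Analysis}\label{sec:schemes}

For probability distributions $\mu,\nu$ on $L$, the \emph{earthmover distance} $\EM(\mu,\nu)$ is the minimum of $\E_{(x,y)\sim\pi}[d(x,y)]$ over all couplings $\pi$ of $\mu$ and $\nu$.

\begin{definition}[Stretch]\label{def:stretch}
A \emph{rounding scheme of stretch $\kappa$} is a family of jointly distributed random labels $X_\mu$, one for each distribution $\mu$ on $L$, such that $X_\mu$ has distribution $\mu$ and $\E[d(X_\mu,X_\nu)]\le\kappa\,\EM(\mu,\nu)$ for all $\mu,\nu$.
\end{definition}

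An LP solution gives a distribution $\mu_v$ to each vertex $v$. Labeling $v$ by $X_{\mu_v}$ preserves the assignment cost in expectation, and multiplies the separation cost by at most $\kappa$. So an efficient scheme of stretch $\kappa\ge1$ is a $\kappa$-approximation algorithm relative to the LP.

\subsection{Exponential Clocks on a Hierarchy}

The following property of exponential clocks is standard. The vectors in it need not be normalized.

\begin{lemma}\label{lem:clocks}
Let $Z_1,\dots,Z_n$ be independent exponential random variables of mean $1$, and let $a,b\in\RR_{\ge0}^n$ be nonzero. Let $I$ and $J$ be the indices minimizing $Z_i/a_i$ and $Z_i/b_i$, respectively, where $Z_i/0=\infty$. Then $\Pr[I=i]=a_i/\sum_ja_j$, and
\[
\Pr[I\ne J]\le\frac{\sum_i|a_i-b_i|}{\sum_i\max\{a_i,b_i\}}.
\]
\end{lemma}

\begin{proof}
Suppose that $a_i,b_i>0$. Up to ties, $I=J=i$ holds exactly when $Z_j>Z_i\max\{a_j/a_i,b_j/b_i\}$ for all $j\ne i$. Integrating over $Z_i$ gives
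\[
\Pr[I=J=i]=\frac1{\sum_j\max\{a_j/a_i,\,b_j/b_i\}}\ge\frac{\min\{a_i,b_i\}}{\sum_j\max\{a_j,b_j\}}.
\]
The case $a=b$ gives the first claim, and summing over $i$ gives the second.
\end{proof}

A \emph{hierarchy} $\cH$ is a rooted tree with leaf set $L$, in which every internal node $B$ has a value $\Delta(B)$ that is at least the diameter of the set of leaves below it. A node may have just one child. We write $\mu(B)$ for the mass of the leaves below $B$. Give each edge from $B$ to a child of $B$ the length $\Delta(B)$, and let $\ell_\cH(x,y)$ be the length of the path between the leaves $x$ and $y$.

The scheme $\EC(\cH)$ draws an independent exponential variable $Z_A$ of mean $1$ for every non-root node $A$. Given $\mu$, it starts at the root and repeatedly moves to the child $A$ that minimizes $Z_A/\mu(A)$. The leaf it reaches is $X_\mu$.

\begin{lemma}\label{lem:hier}
In $\EC(\cH)$, the label $X_\mu$ has distribution $\mu$. For every coupling $\pi$ of $\mu$ and $\nu$,
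\[
\E[d(X_\mu,X_\nu)]\le\E_{(x,y)\sim\pi}[\ell_\cH(x,y)].
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:clocks} and induction, the walk of $\mu$ visits each node $B$ with probability $\mu(B)$. This proves the first claim.

Fix an internal node $B$, and let $A$ range over its children. The event that both walks visit $B$ is independent of the clocks $Z_A$, and its probability is at most $\mu(B)\le\sum_A\max\{\mu(A),\nu(A)\}$. By Lemma~\ref{lem:clocks}, the walks therefore part at $B$ with probability at most $\sum_A|\mu(A)-\nu(A)|$. When they do, $d(X_\mu,X_\nu)\le\Delta(B)$. Hence
\[
\E[d(X_\mu,X_\nu)]\le\sum_B\ \sum_{A\text{ child of }B}\Delta(B)\,|\mu(A)-\nu(A)|.
\]
Now $|\mu(A)-\nu(A)|$ is at most the probability, under $\pi$, that exactly one of $x,y$ lies below $A$. This is the probability that the edge above $A$ lies on the path from $x$ to $y$.
\end{proof}

\begin{corollary}\label{cor:HST}
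For $r>1$, every $r$-HST has an efficient rounding scheme of stretch $2r/(r-1)$.
\end{corollary}

\begin{proof}
Let $\cH$ be the tree that defines the HST. Then $\ell_\cH(x,y)\le2d(x,y)(1+r^{-1}+r^{-2}+\cdots)$.
\end{proof}

\subsection{Mixtures of Chains}

Let $(L,d)$ be a $D$-ultrametric. For $0\le t\le H$, the relation $d(x,y)\le d_t$ is an equivalence relation. We call its classes \emph{$t$-balls}. The $0$-balls are the single labels, and the only $H$-ball is $L$.

For a chain $\sigma=(s_0,\dots,s_m)$, let $\cH_\sigma$ be the hierarchy whose nodes at height $j$ are the $s_j$-balls, ordered by inclusion. The nodes at height $j\ge1$ have value $d_{s_j}$.

\begin{proposition}\label{prop:upper}
Every $D$-ultrametric has an efficient rounding scheme of stretch $2\beta(D)$.
\end{proposition}

\begin{proof}
Draw $\sigma$ from an optimal distribution in Definition~\ref{def:bid}, and run $\EC(\cH_\sigma)$. If $d(x,y)=d_t$ with $t\ge1$, then $x$ and $y$ lie in different $s_{j-1}$-balls exactly when $s_{j-1}<t$. Thus $\ell_{\cH_\sigma}(x,y)=2\,\cost_\sigma(t)$, whose expectation is at most $2\beta(D)\,d(x,y)$. Apply Lemma~\ref{lem:hier} with an optimal coupling $\pi$.

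It remains to compute the distribution. A chain is a path from $0$ to $H$ in the acyclic graph with arcs $(s,u)$, $0\le s<u\le H$, and $\cost_\sigma(t)$ is the sum of $d_u$ over its arcs with $s<t$. So $\beta(D)$ is the value of a linear program over unit flows in this graph. Decomposing an optimal flow into paths gives an optimal mixture of $O(H^2)$ chains.
\end{proof}

\section{The Bidding Game}\label{sec:game}

The material in this section is essentially known. Chrobak et al.~\cite{CKNY08} used a linear program of the kind below to prove that $\ee$ is the optimal randomized ratio for online bidding. We include proofs of the exact statements that we need.

\subsection{A Covering Formulation}

The lower bound will produce a fractional cover of $[H]$ by intervals $(s,u]$. The next lemma converts such a cover into a distribution on chains.

\begin{lemma}\label{lem:cover}
Suppose that numbers $\rho(s,u)\ge0$, for $0\le s<u\le H$, satisfy, for every $t\in[H]$,
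\begin{equation}\label{eq:LP}
\sum_{(s,u)\,:\,s<t\le u}\rho(s,u)\ge1
\qquad\text{and}\qquad
\sum_{(s,u)\,:\,s<t}\rho(s,u)\,d_u\le b\,d_t .
\end{equation}
Then $\beta(D)\le b$. Conversely, such numbers exist for $b=\beta(D)$.
\end{lemma}

\begin{proof}
In the matrix of the first family of constraints, the ones in each column are consecutive, so the matrix is totally unimodular. Hence $\rho$ dominates a convex combination of nonnegative integer vectors that satisfy these constraints. The support of each such vector is a set $\mathcal I$ of intervals $(s,u]$ that covers $[H]$.

Build a chain $\sigma$ from $\mathcal I$ as follows. Given $s_{j-1}<H$, choose an interval $(s,u]\in\mathcal I$ containing $s_{j-1}+1$, and set $s_j=u$. The chosen intervals are distinct, and the $j$-th has left end $s\le s_{j-1}$. Therefore $\cost_\sigma(t)\le\sum_{(s,u]\in\mathcal I,\ s<t}d_u$ for every $t$. Averaging over the convex combination gives $\E[\cost_\sigma(t)]\le b\,d_t$.

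For the converse, let $\rho(s,u)$ be the probability that $s$ and $u$ are consecutive in an optimal random chain.
\end{proof}

\subsection{Values of the Game}

\begin{lemma}\label{lem:values}
\begin{enumerate}
\item[(i)] $\beta(D)\le\ee$ for every $D$.
\item[(ii)] If $r>1$ and $D=\{r,r^2,\dots,r^H\}$, then $\frac{H}{H+1/(r-1)}\,\gamma(r)\le\beta(D)\le\gamma(r)$.
\item[(iii)] $\beta(\{1,R\})=R^2/(R^2-R+1)$ for $R>1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Draw $\theta$ uniformly from $[0,1)$. For $i\in\mathbb Z$, let $s(i)$ be the largest $s\in\{0,\dots,H\}$ with $d_s\le\ee^{i+\theta}$. The distinct values of $s(i)$ form a chain. For $j\ge1$, let $i$ be the least index with $s(i)=s_j$. Then $d_{s_j}\le\ee^{i+\theta}$. Also $s(i-1)=s_{j-1}$, so $s_{j-1}<t$ implies $\ee^{i-1+\theta}<d_t$. It follows that
\[
\E[\cost_\sigma(t)]\le\E\Bigl[\sum_{i\,:\,i+\theta<1+\ln d_t}\ee^{i+\theta}\Bigr]=\int_{-\infty}^{1+\ln d_t}\ee^z\,dz=\ee\,d_t .
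\]

(ii) Fix $m\ge1$, and choose a residue class modulo $m$ uniformly at random. Form a chain from $0$, $H$, and the members of the class between them. The cost at $t$ is at most the sum of $r^s$ over the members $s<t+m$ of the class. Its expectation is at most $\frac1m\sum_{s<t+m}r^s=\frac{r^m}{m(r-1)}\,r^t$. This proves the upper bound.

For the lower bound, take $\rho$ satisfying \eqref{eq:LP} with $b=\beta(D)$. Let $y_t=r^{-t}$ for $t<H$, and let $y_H=\sum_{t\ge H}r^{-t}$. Then $\sum_{t=s+1}^Hy_t=r^{-s}/(r-1)$ for $s<H$, and $\sum_{t=1}^Hy_td_t=H+1/(r-1)$. Multiply the second constraint in \eqref{eq:LP} by $y_t$ and sum over $t$:
\[
\beta(D)\Bigl(H+\frac1{r-1}\Bigr)\ge\sum_{s<u}\rho(s,u)\frac{r^{u-s}}{r-1}\ge\gamma(r)\sum_{s<u}\rho(s,u)(u-s)\ge\gamma(r)H.
\]
The last step is the sum of the first constraint in \eqref{eq:LP} over all $t$.

(iii) The only chains are $(0,2)$ and $(0,1,2)$. If the first has probability $z$, the ratios at the two targets are $1+z(R-1)$ and $1+(1-z)/R$. Their maximum is smallest when they are equal, at $z=1/(R^2-R+1)$.
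\end{proof}

\section{The Lower Bound}\label{sec:lower}

Fix $D=\{d_1<\dots<d_H\}$. Let $L_n=[n]^H$. For $x\ne y$ in $L_n$, let $d(x,y)=d_t$, where $t$ is the largest index with $x_t\ne y_t$. This is a $D$-ultrametric in which every $t$-ball has $n^t$ labels.

\begin{proposition}\label{prop:lower}
If $\gap(L_n,d)\le\alpha$ for every $n$, then $\alpha\ge2\beta(D)$.
\end{proposition}

Throughout this section we assume the hypothesis of the proposition, and we put
\[
C=\alpha\,d_H/d_1 .
\]
The constant $C$ does not depend on $n$.

\subsection{Choosing a Label from a List}

A \emph{list} is a subset $T\subseteq L_n$. For $T\neq\emptyset$, let $\mu_T$ be the uniform distribution on $T$. We abbreviate $T\setminus\{x\}$ to $T-x$. A \emph{choice function} assigns a label $f(T)\in T$ to every nonempty list. For convenience, we let $f(\emptyset)$ be an arbitrary fixed label.

\begin{lemma}\label{lem:minimax}
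There is a random choice function $f$ such that $\E[d(f(T),f(T'))]\le\alpha\,\EM(\mu_T,\mu_{T'})$ for all nonempty lists $T,T'$.
\end{lemma}

\begin{proof}
Consider the finite zero-sum game in which the minimizer picks a choice function $f$, the maximizer picks a pair of distinct nonempty lists, and the payoff is $d(f(T),f(T'))/\EM(\mu_T,\mu_{T'})$. Let $\xi$ be a mixed strategy of the maximizer.

Form an instance whose vertices are the nonempty lists, with $w(T,T')=\xi(T,T')/\EM(\mu_T,\mu_{T'})$. Let $c(T,x)=0$ if $x\in T$, and $c(T,x)=\alpha+1$ otherwise. Giving each vertex $T$ the distribution $\mu_T$ is an LP solution of value $1$, so some labeling has cost at most $\alpha$. Such a labeling is a choice function, and its expected payoff against $\xi$ is at most $\alpha$. The minimax theorem now gives the lemma.
\end{proof}

Fix such an $f$. Let $|T|\ge2$ and $x,x'\in T$. We can turn $\mu_{T-x}$ into $\mu_{T-x'}$ by moving mass $1/(|T|-1)$ from $x'$ to $x$. Therefore
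\begin{equation}\label{eq:swap}
\E[d(f(T-x),f(T-x'))]\le\frac{\alpha\,d(x,x')}{|T|-1}.
\end{equation}
We can turn $\mu_T$ into $\mu_{T-x}$ by redistributing the mass $1/|T|$ at $x$, at a cost of at most $d_H/|T|$. Distinct labels are at distance at least $d_1$, so
\begin{equation}\label{eq:delete}
\Pr[f(T-x)\ne f(T)]\le\frac{C}{|T|}.
\end{equation}
If $f(T)=x$, then necessarily $f(T-x)\ne f(T)$. Hence, for every $A\subseteq L_n$,
\begin{equation}\label{eq:marginal}
\Pr[f(T)\in A]\le\frac{C\,|T\cap A|}{|T|}.
\end{equation}

\subsection{The Cost of Deleting a Nearby Label}

We first bound how far the output can move when a label close to it is deleted. The next lemma is the source of the factor $2$ in our theorems.

\begin{lemma}\label{lem:two}
For every list $T$ with $|T|\ge2$ and every $t\in[H]$,
\[
\E\Bigl[\ \sum_{x\in T\,:\,d(x,f(T))<d_t}d\bigl(f(T),f(T-x)\bigr)\Bigr]\le\frac{\alpha\,d_t}2\cdot\frac{|T|}{|T|-1}+\frac{C\,d_H\,n^{H-1}}{|T|}.
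\]
\end{lemma}

\begin{proof}
Write $y=f(T)$ and $y_x=f(T-x)$. Define
\[
N=\{x\in T: d(x,y)<d_t\},\qquad M=\{x\in T: y_x\ne y\},\qquad J(x)=d(y,y_x)\,\one[x\in N].
\]
The left side of the lemma is $\sum_{x\in T}\E[J(x)]$. The set $N$ lies in the $(t-1)$-ball of $y$, so $|N|\le n^{t-1}$.

We claim that for all $x,x'\in T$, equal or not,
\begin{equation}\label{eq:pair}
d(y_x,y_{x'})\ge J(x)+J(x')-d_H\,\one[x\in N,\ x'\in M]-d_H\,\one[x'\in N,\ x\in M].
\end{equation}
This is clear if $J(x)=J(x')=0$. By symmetry we may thus assume that $J(x)>0$, so that $x\in N\cap M$. If $x'\notin M$, then $y_{x'}=y$ and $J(x')=0$, and the left side equals $J(x)$. If $x'\in M$, then the first subtracted term is $d_H\ge J(x)$. In that case the second subtracted term is at least $J(x')$, since $J(x')>0$ only when $x'\in N$. So the right side is at most $0$, and the claim holds.

Let $B$ be a $t$-ball that meets $T$, and put $S=T\cap B$. Sum \eqref{eq:pair} over all ordered pairs in $S\times S$ and take expectations. On the left, use \eqref{eq:swap} with $d(x,x')\le d_t$. On the right, each of the two indicators sums to at most $n^{t-1}|M\cap S|$, and $\E|M\cap S|\le C|S|/|T|$ by \eqref{eq:delete}. We obtain
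\[
\frac{\alpha\,d_t\,|S|^2}{|T|-1}\ge2|S|\sum_{x\in S}\E[J(x)]-2d_H\,n^{t-1}\,\frac{C\,|S|}{|T|}.
\]
Divide by $2|S|$ and sum over the $t$-balls that meet $T$. There are at most $n^{H-t}$ of them, and the sizes $|S|$ add up to $|T|$.
\end{proof}

\subsection{Random Lists}

Fix a real number $K\ge2$. Below, $o(1)$ denotes a quantity that tends to $0$ as $n\to\infty$ with $D$, $\alpha$ and $K$ fixed.

Give each $t$-ball $A$ with $1\le t\le H-1$ an independent \emph{multiplier} $\lambda_A\in[1/K,1]$, drawn with density
\[
\frac1{(K-1)\lambda^2}.
\]
The mean of a multiplier is $q=\ln K/(K-1)$. For a label $x$, let $p_x$ be the product of the multipliers of the $H-1$ such balls that contain $x$. Given the multipliers, put each label $x$ in $T$ independently with probability $p_x$. All of these choices are independent of $f$.

Let $p=q^{H-1}$, which is the mean of each $p_x$. Call $T$ \emph{large} if $|T|\ge p\,n^H/2$. We take $n\ge4$ big enough that large lists have at least two labels.

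\begin{lemma}\label{lem:large}
The list $T$ fails to be large with probability at most $\exp(-p^2n/8)$. This remains true if we condition on the value of any one multiplier.
\end{lemma}

\begin{proof}
As $B$ ranges over the $n$ different $(H-1)$-balls, the variables $|T\cap B|/n^{H-1}$ are independent, lie in $[0,1]$, and have mean $p$. Conditioning on one multiplier affects only one of them. The other $n-1$ have total mean at least $3pn/4$. By Hoeffding's inequality, their sum is below $pn/2$ with probability at most $\exp(-2(pn/4)^2/(n-1))\le\exp(-p^2n/8)$.
\end{proof}

We now define the rates from which we will read off a bidding strategy. For $0\le s\le H$ and $1\le u\le H$, let
\[
\rho(s,u)=\E\Bigl|\bigl\{x\in T:\ d(x,f(T))=d_s\ \text{ and }\ d(f(T),f(T-x))=d_u\bigr\}\Bigr|,
\]
where the expectation is over both $f$ and $T$.

\begin{corollary}\label{cor:cost}
For every $t\in[H]$, $\ \sum_{s<t}\sum_{u=1}^H\rho(s,u)\,d_u\le\alpha\,d_t/2+o(1)$.
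\end{corollary}

\begin{proof}
The left side is the average over $T$ of the expectation in Lemma~\ref{lem:two}. For large $T$, the bound in that lemma is $\alpha d_t/2+o(1)$, because $n^{H-1}/|T|\le2/(pn)$. By Lemma~\ref{lem:large}, the other lists contribute at most $n^Hd_H\exp(-p^2n/8)=o(1)$.
\end{proof}

The second constraint in \eqref{eq:LP} is now in place. The density of the multipliers was chosen to give the first.

\begin{lemma}\label{lem:exit}
For every $t\in[H]$, $\ \sum_{(s,u)\,:\,s<t\le u}\rho(s,u)\ge1-4C/\ln K-o(1)$.
\end{lemma}

\begin{proof}
For a $(t-1)$-ball $A$, let $Y_A$ be the number of labels $x\in T\cap A$ such that $f(T)\in A$ and $f(T-x)\notin A$. Two labels lie in the same $(t-1)$-ball exactly when their distance is less than $d_t$. So the sum in the lemma equals $\sum_A\E[Y_A]$.

If $t=1$ and $|T|\ge2$, then $Y_A=1$ for $A=\{f(T)\}$, and the claim follows from Lemma~\ref{lem:large}. Assume from now on that $t\ge2$, so that every $(t-1)$-ball $A$ has a multiplier. Define
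\[
\varphi_A(\lambda)=\Pr[f(T)\in A\mid\lambda_A=\lambda].
\]

We differentiate $\varphi_A$ as in the Margulis--Russo formula~\cite{Rus81}. For fixed $f$ and fixed multipliers, the probability that $f(T)\in A$ is a multilinear polynomial in the numbers $p_x$. Its derivative in $p_x$ is the mean of $\one[f(T\cup\{x\})\in A]-\one[f(T-x)\in A]$. Moreover, $\lambda_A\,\partial p_x/\partial\lambda_A$ equals $p_x$ for $x\in A$, and $0$ otherwise. Given the multipliers, the event $x\in T$ has probability $p_x$ and is independent of $T-x$. Averaging over $f$ and the other multipliers, we get
\[
\lambda\,\varphi_A'(\lambda)=\sum_{x\in A}\E\Bigl[\one[x\in T]\bigl(\one[f(T)\in A]-\one[f(T-x)\in A]\bigr)\Bigm|\lambda_A=\lambda\Bigr]\le\E[Y_A\mid\lambda_A=\lambda].
\]
Now average over $\lambda_A$ and integrate by parts:
\begin{align*}
\E[Y_A]&\ge\frac1{K-1}\int_{1/K}^1\frac{\varphi_A'(\lambda)}{\lambda}\,d\lambda
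=\frac{\varphi_A(1)-K\varphi_A(1/K)}{K-1}+\frac1{K-1}\int_{1/K}^1\frac{\varphi_A(\lambda)}{\lambda^2}\,d\lambda\\
&\ge\Pr[f(T)\in A]-2\,\varphi_A(1/K).
\end{align*}
The $(t-1)$-balls partition $L_n$, so $\sum_A\E[Y_A]\ge1-2\sum_A\varphi_A(1/K)$.

It remains to bound the boundary terms. Conditioned on $\lambda_A=1/K$, the mean of $|T\cap A|$ is $|A|\,p/(Kq)$, and $Kq\ge\ln K$. We apply \eqref{eq:marginal} to large lists and Lemma~\ref{lem:large} to the others:
\[
\varphi_A(1/K)\le\frac{2C}{p\,n^H}\cdot\frac{|A|\,p}{\ln K}+\exp(-p^2n/8).
\]
Since $\sum_A|A|=n^H$, this gives $\sum_A\varphi_A(1/K)\le2C/\ln K+o(1)$.
\end{proof}

\subsection{Completing the Proofs}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
Choose $K$ with $\ln K>4C$. Discard the rates $\rho(s,u)$ with $u\le s$. They do not appear in Lemma~\ref{lem:exit}, and dropping them only lowers the sum in Corollary~\ref{cor:cost}. For large $n$, divide the remaining rates by the positive lower bound in Lemma~\ref{lem:exit}. The resulting numbers satisfy \eqref{eq:LP} with
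\[
b=\frac{\alpha/2+o(1)}{1-4C/\ln K-o(1)}.
\]
By Lemma~\ref{lem:cover}, $\beta(D)\le b$. Let $n\to\infty$, and then let $K\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:D}]
Proposition~\ref{prop:upper} gives the algorithm. If $\alpha<2\beta(D)$, then $\gap(L_n,d)>\alpha$ for some $n$, by Proposition~\ref{prop:lower}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cases}]
Part (c) is Theorem~\ref{thm:D} together with Lemma~\ref{lem:values}(iii). For part (b), we may scale the distances so that they lie in $\{r,\dots,r^H\}$ for some $H$. Theorem~\ref{thm:D} and Lemma~\ref{lem:values}(ii) give the algorithm and, as $H\to\infty$, the matching gaps. For part (a), the algorithm is Corollary~\ref{cor:HST}. The spaces in part (b) are $r$-HSTs, and $\gamma(r)=r/(r-1)$ for $r\ge2$, because then $r^{m-1}\ge m$ for all $m\ge1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
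For the algorithm, apply Proposition~\ref{prop:upper} to the set $D$ of nonzero distances of the input, and use Lemma~\ref{lem:values}(i). For the lower bound, the inequality $\ee^z\ge\ee z$ gives $r^m\ge\ee\,m\ln r$. Hence $\gamma(r)\ge\ee\ln r/(r-1)$, which tends to $\ee$ as $r\to1$. Now apply Theorem~\ref{thm:cases}(b).
\end{proof}

\section{Discussion}\label{sec:discussion}

The two sides of our results hold in different models, and each holds in the stronger one. The algorithm loses nothing on the assignment costs. The gap instances use assignment costs only to forbid labels. So on ultrametrics, allowing a scheme to distort the LP marginals does not improve the worst-case ratio.

This also determines the optimal constant in the coupling problem of Li and Anantharam~\cite{LA19} on finite ultrametric spaces.

\begin{corollary}
The least $\kappa$ such that every finite ultrametric has a rounding scheme of stretch $\kappa$ is $2\ee$. For $D$-ultrametrics it is $2\beta(D)$.
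\end{corollary}

\begin{proof}
Proposition~\ref{prop:upper} and Lemma~\ref{lem:values}(i) give the schemes. Conversely, on a space with at least two labels, a scheme of stretch $\kappa$ has $\kappa\ge1$ and so shows that $\gap(L,d)\le\kappa$.
\end{proof}

The lower bound carries over to ordered labels. In image processing the labels are often integers, and an edge pays $g(|i-j|)$ for a concave function $g$. The truncated linear function admits the ratio $2+\sqrt2$~\cite{CKNZ04}. That ratio does not extend to all concave functions.

\begin{corollary}
For every $\alpha<2\ee$, there are an integer $k$ and a concave nondecreasing function $g$ with $g(0)=0$ such that the metric $g(|i-j|)$ on $[k]$ has integrality gap greater than $\alpha$.
\end{corollary}

\begin{proof}
Choose $D$ and $n$ with $\gap(L_n,d)>\alpha$, and let $Q\ge4n$ be an integer. Map $x\in L_n$ to $\iota(x)=\sum_ix_iQ^i$, and let
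\[
g(z)=\sum_{i=1}^H(d_i-d_{i-1})\min\{2z/Q^i,\,1\}.
\]
If $d(x,y)=d_t$ with $t\ge1$, then $z=|\iota(x)-\iota(y)|$ lies between $Q^t/2$ and $2nQ^t$. The minima with $i\le t$ equal $1$, and the others are at most $4n/Q$. Thus $d_t\le g(z)\le d_t+4nd_H/Q$. Take a gap instance on $L_n$, replace each label $x$ by $\iota(x)$, and forbid the other integers by large assignment costs. The optimum does not decrease, and the LP value grows by a factor of at most $1+4nd_H/(Qd_1)$. This factor tends to $1$ as $Q\to\infty$.
\end{proof}

\section{Concluding Remarks and Further Directions}\label{sec:concl}

We have shown that, in the worst case, the best way to round on a hierarchy is to keep a random set of its levels and to apply correlated sampling at each of them. We close with three questions that our proof leaves open.

\paragraph{Few labels.} Our lower bound needs the branching $n$ to be very large in terms of $D$ and the desired accuracy. How fast does the largest gap of an ultrametric on $k$ labels approach $2\ee$?

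\paragraph{Weighted stars.} In a star with legs of different lengths, the distance between two labels is the sum of two lengths rather than their maximum. Such a metric is within a factor of $2$ of an ultrametric, but our argument does not give its exact threshold.

\paragraph{Hypergraphs.} In the model of~\cite{DK15}, a hyperedge of size $m$ pays the diameter of its set of labels. It is natural to guess that the threshold on $D$-ultrametrics is $m\,\beta(D)$. A proof would need a replacement for Lemma~\ref{lem:two}.

\appendix

\section{The Earthmover Relaxation}\label{app:LP}

The relaxation of~\cite{CKNZ04} has a probability distribution $\mu_v$ on $L$ for each vertex $v$, and a coupling $\pi_{uv}$ for each edge $\{u,v\}$:
\[
\begin{array}{lll}
\min & \multicolumn{2}{l}{\displaystyle\sum_{v\in V}\sum_{x\in L}c(v,x)\,\mu_v(x)+\sum_{\{u,v\}\in E}w(u,v)\sum_{x,y\in L}d(x,y)\,\pi_{uv}(x,y)}\\[16pt]
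\text{s.t.} & \sum_x\mu_v(x)=1 & v\in V,\\[3pt]
& \sum_y\pi_{uv}(x,y)=\mu_u(x) & \{u,v\}\in E,\ x\in L,\\[3pt]
& \sum_x\pi_{uv}(x,y)=\mu_v(y) & \{u,v\}\in E,\ y\in L,\\[3pt]
& \mu\ge0,\ \pi\ge0.
\end{array}
\]
Once the distributions $\mu_v$ are fixed, the best choice of $\pi_{uv}$ makes the edge contribute $w(u,v)\,\EM(\mu_u,\mu_v)$. Labelings correspond to solutions in which every $\mu_v$ is a point mass. The quantity $\gap(L,d)$ is the least $\alpha$ such that every instance on $(L,d)$ has a labeling of cost at most $\alpha$ times the value of this program.

\end{document}
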